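\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\newcommand{\C}{{\cal C}^{(2k)}_3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{The Tur\'an number of the expanded triangle for all $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expanded triangle $\C$ is the $2k$-uniform hypergraph whose edges are the pairwise unions of three disjoint $k$-sets. It does not occur in an odd-bipartite hypergraph, which consists of all $2k$-sets that meet a fixed set $V_1$ in an odd number of points. Frankl conjectured that some odd-bipartite hypergraph is always extremal, and Keevash and Sudakov proved this when the number $n$ of vertices is sufficiently large in terms of $k$.

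We determine the Tur\'an number of $\C$, and all the extremal hypergraphs, for every $k$ and $n$. Frankl's conjecture is true for all $n\ge 3k$ when $k$ is odd, and for all $n \ge 14k$ when $k$ is even. However, for every even $k$ there is an $n$ at which it fails by exactly one edge: when $|V_1|=2k$, the set $V_1$ can itself be added as an edge.

The proof combines estimates for the eigenvalues of the Johnson scheme with a stability theorem whose constants are explicit and do not grow with $k$.
\end{abstract}

\section{Introduction}

For a uniform hypergraph $\cal F$, the Tur\'an number $ex(n,{\cal F})$ is the largest number of edges in an $\cal F$-free hypergraph of the same uniformity on $n$ vertices. For complete graphs it is given, for every $n$, by the theorems of Mantel and Tur\'an. For hypergraphs few exact results are known (see the survey \cite{Ke}). Most of them are obtained by the stability method, and apply only when $n$ is very large. In this paper we obtain one that holds for all $n$, in every even uniformity.

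The {\em expanded triangle} $\C$ has edges $P_1\cup P_2$, $P_1\cup P_3$, $P_2\cup P_3$, where $P_1,P_2,P_3$ are disjoint $k$-sets. Thus a $2k$-uniform hypergraph is $\C$-free exactly when no edge is the symmetric difference of two others. The case $k=1$ is Mantel's theorem and the problem is trivial for $n<3k$, so we assume throughout that $k\ge2$ and $n\ge 3k$.

Given a partition $V=V_1\cup V_2$ of an $n$-set, the corresponding {\em odd-bipartite} hypergraph consists of all $2k$-sets that meet $V_1$ in an odd number of points. It is $\C$-free, since the three edges of an expanded triangle cover each point of $V_1$ an even number of times. Let $b(n,t)$ be its number of edges when $|V_1|=t$, and let $b(n)=\max_t b(n,t)$. Frankl \cite{Fr} proved that $ex(n,\C)=(\frac12+O(\frac1n))\binom n{2k}$. His conjecture, in the form recorded in \cite{KS}, is that we always have $ex(n,\C)=b(n)$. Keevash and Sudakov \cite{KS} proved this, and showed that all extremal hypergraphs are odd-bipartite, for $n\ge n_0(k)$ with $n_0(k)$ unspecified. For $k=2$, Chen, Hou, Liu, Zhang and Zhao \cite{CHLZZ} recently extended their theorem to certain larger forbidden hypergraphs, again for sufficiently large $n$.

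There is a second construction. Suppose that $k$ is even and $|V_1|=2k$, and add $V_1$ as a further edge to the odd-bipartite hypergraph. We call the result {\em augmented}. It is still $\C$-free, because if $P_1\cup P_2=V_1$ then $P_1\cup P_3$ has exactly $k$ points in $V_1$ and so is not an edge. Our main theorem says that nothing else is needed.

\begin{theo}\label{main}
For all $k\ge2$ and $n\ge3k$,
$$ex(n,\C)=\begin{cases} b(n)&\text{if $k$ is odd,}\\ \max\{b(n),\,b(n,2k)+1\}&\text{if $k$ is even.}\end{cases}$$
Every extremal hypergraph is odd-bipartite or augmented.
\end{theo}

The extra edge matters precisely when $2k$ is an optimal size for $V_1$. For example, for $k=2$ we have $b(13)=b(13,4)=372$, so $ex(13,{\cal C}^{(4)}_3)=373$. This is not an isolated accident. The next result shows that for even $k$ the true threshold $n_0(k)$ in the theorem of Keevash and Sudakov is linear in $k$.

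\begin{coro}\label{cor}
(i) If $k$ is odd or $n\ge14k$, then $ex(n,\C)=b(n)$ and every extremal hypergraph is odd-bipartite.

\noindent (ii) For every even $k$ there is an $n$ with $6k<n<14k$ such that $ex(n,\C)=b(n)+1$.
\end{coro}

As in \cite{KS}, we first show that an extremal hypergraph is close to an odd-bipartite one, and then that any discrepancy costs edges. Both stages have to be carried out differently when $n$ is small. For a $2k$-uniform hypergraph $H$ on $V$, let $\delta(H)$ be the proportion of the expanded triangles on $V$ that contain an odd number of edges of $H$. An eigenvalue argument shows that $\delta(H)$ is small if $H$ is extremal. We then apply the following stability theorem, in which $H$ need not be $\C$-free.

\begin{theo}\label{stab}
Let $H$ be a $2k$-uniform hypergraph on $n\ge 3k$ vertices with $\delta(H)\le\min\{\frac1{12},\frac3{8k},\frac3{2n}\}$. Then $H$ differs from some odd-bipartite hypergraph in at most $\delta(H)\binom n{2k}$ sets.
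\end{theo}

In the language of property testing, $\delta(H)$ is the rejection probability of the linearity test of Blum, Luby and Rubinfeld \cite{BLR} on a slice of the cube. David, Dinur, Goldenberg, Kindler and Shinkar \cite{DDGKS} analysed this test and bounded the distance to a linear function by $O(\delta)$. The point of Theorem \ref{stab} is the explicit range and the constant $1$, both of which we need. Its proof restricts to a smaller ground set, extends the approximation found there, and then improves the resulting bound. This scheme is modelled on the analysis of Reed--Muller tests in \cite{BKSSZ}.

The range $n\le4k$ follows quickly from a theorem of Brouwer, Cioab\u a, Ihringer and McGinnis \cite{BCIM}. We treat it first, in Section 2, as it introduces the method in its simplest form. Theorem \ref{stab} and the rest of Theorem \ref{main} are proved in Section 3, and Corollary \ref{cor} in Section 4. We close with some remarks.

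\section{The Tur\'an number for $n\le 4k$}

Let $L$ be the family of $2k$-subsets of the $n$-set $V$, with the uniform probability measure and the inner product $\ip f{f'}=\E ff'$. Throughout the paper we write
$$N=n-2k,\qquad p=\frac{2k}n,\qquad \sigma=\frac{k-1}{2k-1}\in\Big[\frac13,\frac12\Big).$$
A {\em random triangle} is a uniformly random triple $(P_1,P_2,P_3)$ of disjoint $k$-subsets of $V$. Its {\em sides} are $A=P_1\cup P_2$, $B=P_1\cup P_3$ and $C=P_2\cup P_3$. Define a symmetric operator $T$ by $Tf(A)=\E[f(B)\mid A]$.

We encode a hypergraph $H\subset L$ by the function $g$ that is $-1$ on edges and $1$ on non-edges, and write $\bar g=\E g$. A triangle is {\em violated} if $g(A)g(B)g(C)=-1$, which happens with probability $\delta=\delta(H)$. The odd-bipartite hypergraphs correspond to the {\em characters} $\chi(A)=(-1)^{|A\cap V_1|}$, and these violate no triangle. Let $u_t$ be the mean of $\chi$ when $|V_1|=t$, and let $u_*=\min_tu_t$. Then $b(n,t)=\frac12(1-u_t)|L|$, and $|H|\ge b(n)$ if and only if $\bar g\le u_*$. We have
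$$u_1=\frac{n-4k}n,\qquad u_2=\frac{(n-4k)^2-n}{n(n-1)}.$$
If $H$ is $\C$-free then $(1-g(A))(1-g(B))(1-g(C))$ is always zero. Taking expectations gives
\begin{equation}\label{identity}
\bar g=\tfrac23\,\delta+\ip g{Tg}.
\end{equation}

We recall the spectral theory of the Johnson scheme \cite{De}. Consider the random walk on the $s$-subsets of an $(s+M)$-set that exchanges $k$ random points of the current set for $k$ random points outside it. For $0\le j\le\min(s,M)$, its $j$th eigenspace is spanned by the functions $X\mapsto\prod_{i\le j}(1_{a_i\in X}-1_{b_i\in X})$, where all the $a_i,b_i$ are distinct. Evaluating at a set that contains every $a_i$ and no $b_i$, we see that the $j$th eigenvalue is
\begin{equation}\label{eig}
\E\prod_{i=1}^j(\xi_i-\zeta_i),
\end{equation}
where $\xi$ and $\zeta$ are the indicator vectors of independent random subsets of $[s]$ and $[M]$, of sizes $s-k$ and $k$ respectively. Eigenvalues with $j\ge1$ are called {\em nontrivial}. For $T$ we have $s=2k$ and $M=N$. We denote its eigenvalues by $\lambda_j$ and the smallest by $\lambda$, which is negative as $T$ has trace zero. Note that $\lambda_1=\frac12-\frac kN$. Since $\ip g{Tg}\ge\bar g^2+\lambda(1-\bar g^2)$, identity (\ref{identity}) gives
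\begin{equation}\label{hoffman}
\tfrac23\,\delta\le(1-\bar g)\big(\bar g-\lambda(1+\bar g)\big).
\end{equation}

\begin{prop}\label{small}
If $3k\le n\le4k$ and $H$ is $\C$-free then $|H|\le b(n)$, with equality only if $\delta(H)=0$.
\end{prop}

\pf We may assume that $H$ is non-empty. Then (\ref{hoffman}) gives $\bar g\ge\lambda/(1-\lambda)$, with equality only if $\delta=0$. Consider the graph on the $d$-subsets of an $n$-set in which two sets are adjacent if they share $d-k$ points. By \cite[Theorem 3.10]{BCIM}, its smallest eigenvalue is the one with $j=1$ if and only if $k(n-1)\ge d(n-d)$. So for $n\le4k-1$ we have $\lambda=\lambda_1$, and then $\lambda/(1-\lambda)=u_1$.

The form $\ip f{Tf}$ on $n$ points is the average of the corresponding forms on the subsets of $n-1$ points, so $\lambda$ is non-decreasing in $n$. For $n=4k$ this gives $\lambda\ge-1/(4k-2)$, and so $\lambda/(1-\lambda)\ge-1/(4k-1)=u_2$. \qed

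By Theorem \ref{stab}, a hypergraph with $\delta=0$ is odd-bipartite. So Theorem \ref{main} for $n\le4k$ will follow once Theorem \ref{stab} is proved.

\section{Proof of the main theorem}

For larger $n$ the eigenvalue bound is no longer tight in general, but it still forces $\delta$ to be small. The first two subsections collect the estimates that we need, and in them we write $x=n-4k=N-2k$. The third proves Theorem \ref{stab}, and the last deduces Theorem \ref{main}.

\subsection{Binary Krawtchouk polynomials}

Define $K^M_j(t)$ by $\sum_jK^M_j(t)z^j=(1-z)^t(1+z)^{M-t}$, and put $\kappa^M_j(t)=K^M_j(t)/\binom Mj$. For an integer $t$ this is the mean of $(-1)^{|X\cap[t]|}$ over the $j$-subsets $X$ of $[M]$. We use the following standard facts (see \cite{KL,Le,Sz}).

\begin{itemize}
\item[(K1)] For integers $j,t\in[0,M]$ we have $\kappa^M_j(t)=\kappa^M_t(j)$, $\kappa^M_j(M-t)=(-1)^j\kappa^M_j(t)$ and
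$$(M-t)\kappa^M_j(t+1)=(M-2j)\kappa^M_j(t)-t\kappa^M_j(t-1).$$
\item[(K2)] $K^M_j$ has degree $j$ and $j$ simple zeros in $(0,M)$, with an integer strictly between any two of them. An integer $t\ge0$ lies below the smallest zero if $K^M_j(0),\dots,K^M_j(t)$ are all positive, or if $K^M_0(t),\dots,K^M_j(t)$ are all positive. In that case $K^M_j$ is decreasing, convex and log-concave on $[0,t]$.
\item[(K3)] As $\rho$ ranges over the zeros of $K^M_j$, the numbers $M-2\rho$ are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{i(M-i+1)}$, $1\le i<j$.
\item[(K4)] With $X=M-2t$, the values of $\kappa^M_j(t)$ for $j=1,2,3,4$ are
$$\frac XM,\quad\frac{X^2-M}{M(M-1)},\quad\frac{X(X^2-3M+2)}{M(M-1)(M-2)},\quad\frac{(X^2-3M+4)^2-(6M^2-18M+16)}{M(M-1)(M-2)(M-3)}.$$
\end{itemize}
Besides $u_t=\kappa^n_{2k}(t)$, we need the sequences
$$v_t=\kappa^{n-1}_{2k-1}(t),\qquad w_t=\kappa^N_k(t),\qquad\alpha_t=\kappa^{2k}_k(t).$$
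Moving one vertex from $V_2$ to $V_1$ shows that
\begin{equation}\label{move}
b(n,t+1)-b(n,t)=\binom{n-1}{2k-1}v_t=pv_t|L|.
\end{equation}
By (K1) we have $\alpha_t=0$ for odd $t$, $\alpha_2=-\frac1{2k-1}$, and $|\alpha_t|\le\frac1{2k-1}$ for $0<t<2k$. Also $u_*<0$, since $u_0=1$ and the average of $u_{|V_1|}$ over all $V_1\subset V$ is zero. Averaging over subsets of $n-1$ points shows that $u_*$ is non-decreasing in $n$.

The next two lemmas say that if $w_t$ is large then $V_1$ is well below its optimal size.

\begin{lemma}\label{kraw3}
Let $k\ge3$, $n>4k$ and $0\le t\le N/2$. If $|w_t|>1/5$ then $w_t>0$, $N\ge2t+k$ and $v_t\ge w_t^2$.
\end{lemma}

\pf Note that $N\ge7$. Put $l=\max(k,t)$, $m=\min(k,t)$, $X=N-2l\ge0$ and $y_i=\kappa^N_l(i)$. Then $w_t=y_m$ and $(N-i)y_{i+1}=Xy_i-iy_{i-1}$. Hence $|y_{i+1}|\le\max(|y_i|,|y_{i-1}|)$ for $1\le i\le l$. If $y_0,\dots,y_i$ are positive, then convexity gives $i(y_{i-1}-y_i)\le1-y_i$, and so
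\begin{equation}\label{convex}
(N-i)y_{i+1}\ge(X-i+1)y_i-1.
\end{equation}
We also note that if $y_2>1/5$ then $X>3N/7$ by (K4), that is, $X>3l/2$.

We claim that $y_0,\dots,y_m$ all exceed $1/5$. If not, let $r\le m$ be least with $y_r\le1/5$. It suffices to show that $|y_r|\le1/5$ and, if $r<m$, that $|y_{r+1}|\le1/5$, as this gives the contradiction $|y_m|\le1/5$. The recurrence shows that $y_{r+1}\le1/5$, so only the lower bounds are in question. For $r\le2$ they follow from (K4), which gives
$$y_1\ge0,\qquad y_2\ge-\frac1{N-1},\qquad y_3\ge-\frac{2\sqrt N}{(N-1)(N-2)}>-\frac15.$$
If $r\ge3$ then $X>3l/2$ and $N-r\ge5$, so $y_r\ge-1/5$ by (\ref{convex}). If moreover $r<m$, then $X-r+2>5$. So (\ref{convex}) gives first $y_r>0$ and then $y_{r+1}\ge-1/5$. This proves the claim.

If $m\ge2$ we get $N=X+2l>3l\ge2t+k$, and if $m\le1$ then $N\ge2t+k$ is clear. By the claim, (K1) and (K2), $t$ lies below the smallest zero of $K^N_k$.

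We now show by induction on $i<t$ that $v_{i+1}/v_i\ge(w_{i+1}/w_i)^2$, which will finish the proof. For $i=0$ this says that $(x+1)/(n-1)\ge x^2/N^2$, and it holds as $xn\le N^2$. For $i\ge1$ put $a=w_i/w_{i-1}$ and $b=w_{i+1}/w_i$, so that $0<b\le a<1$. By (K1) and the induction hypothesis,
$$(N-i)b=x-\frac ia,\qquad(n-1-i)\frac{v_{i+1}}{v_i}\ge x+1-\frac i{a^2}.$$
The first relation can be written as $x(1-b)=2kb+i(1/a-b)$. Using it and $n=2N-x$, we find
\begin{align*}
x+1-\frac i{a^2}-(n-1-i)b^2&=x(1-b)^2+1+b^2-i\Big(\frac1a-b\Big)^2\\
&=2kb(1-b)+1+b^2-i\Big(\frac1a-1\Big)\Big(\frac1a-b\Big).
\end{align*}
By convexity $i(1/a-1)\le1/w_i-1\le5b-1$, since $bw_i=w_{i+1}>1/5$. Also $1/a-b\le(1-b^2)/b$ and $k\ge3$. So the expression above is at least $(5b^2-4b+1)/b$, which is positive. \qed

\begin{lemma}\label{kraw2}
Let $k=2$, $n>8$ and $0\le t\le N/2$. If $w_t>1/9$ then $v_t\ge w_t^{3/2}$.
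\end{lemma}

\pf Put $z=1-2t/N$. Then $w_t=(Nz^2-1)/(N-1)\le z^2$, so $z>1/3$. By (K4),
$$(N+1)(N+2)(N+3)(v_t-zw_t)=3(1-z)(N+1)(N+2)w_t+(Nz+3)R,$$
where $R=6Nz-2N+2-(4N+2)w_t\ge2(1-z)\big(N(2z-1)+1+z\big)$. If $z\ge1/2$ the right side is non-negative. If $1/3<z<1/2$ then
$$2(Nz+3)\big(N(1-2z)-1-z\big)\le\tfrac29N^2+2N-\tfrac89N\le\tfrac13(N+1)(N+2),$$
so it is again non-negative. Thus $v_t\ge zw_t\ge w_t^{3/2}$. \qed

\subsection{Eigenvalue estimates}

Let $T'$ be the walk of Section 2 with $s=2k-1$ and $M=N$. It describes the step from $A-a$ to $B-a$ in a random triangle conditioned on $a\in P_1$. Put $\phi=1$ if $n\le6k$, and $\phi=N/(n-1)$ if $n>6k$.

\begin{lemma}\label{upper}
(i) $\lambda_j\le\sigma/2$ for all $j\ge2$. So if $n\le6k$, every nontrivial eigenvalue of $T$ is at most $1/4$.

\noindent (ii) If $n>3k$, every nontrivial eigenvalue of $T'$ is at most $1-\frac k{(2k-1)\phi}$.
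\end{lemma}

\pf The product in (\ref{eig}) is non-zero only if $\xi_i=1-\zeta_i$ for all $i\le j$.

(i) Condition on $\zeta$. For $j=2$ the product can be positive only if $\xi_1$ and $\xi_2$ both take one specified value, which has probability $\sigma/2$. For $j\ge3$, a specified value of $(\xi_1,\xi_2,\xi_3)$ has probability at most $\frac k{4(2k-1)}\le\sigma/2$.

(ii) The eigenvalue with $j=1$ is $\sigma-y$, where $y=k/N$. The bound to be proved equals $\sigma$ if $n\le6k$, and $\sigma-y$ otherwise. Let $j\ge2$. A specified value of $(\xi_1,\xi_2)$ has probability at most $\frac k{2(2k-1)}\le\frac13\le\sigma$, which settles the case $n\le6k$.

If $n>6k$ then $y<1/4$. The product is positive only if $\xi_1,\dots,\xi_j$ include no zeros or at least two. Hence the eigenvalue is at most
$$\Prb(\xi_1=\xi_2=1,\ \zeta_1=\zeta_2=0)+y^2\le\tfrac12(3\sigma-1)(1-y)^2+y^2.$$
This is at most $\sigma-y$ when $\sigma=1/3$ and when $\sigma=1/2$, and so by linearity for all $\sigma$ in between. \qed

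For lower bounds, write $2(\xi_i-\zeta_i)=(2\xi_i-1)+(1-2\zeta_i)$ in (\ref{eig}). Expanding gives $\lambda_j=2^{-j}\sum_i\binom ji\alpha_iw_{j-i}$. In particular,
\begin{align}
\lambda_2&=\frac14\Big(w_2-\frac1{2k-1}\Big)=-\frac1{n-2}+\frac{\sigma(n-1)x^2}{2(n-2)N(N-1)},\label{l2}\\
\lambda_3&=\frac18\Big(w_3-\frac{3w_1}{2k-1}\Big)=\frac x{8N}\Big(\frac{x^2-3N+2}{(N-1)(N-2)}-\frac3{2k-1}\Big).\label{l3}
\end{align}
For $k=2$ we obtain
\begin{equation}\label{k2}
\lambda_2=\frac{N^2-13N+24}{6N(N-1)},\qquad\lambda_3=-\frac{N-4}{N(N-1)},\qquad\lambda_4=\frac2{N(N-1)}.
\end{equation}
So for $k=2$ we have $\lambda=-2/15$ if $n=9$, $\lambda=-1/10$ if $n=10$, and $\lambda\ge-1/14$ if $n\ge11$.

\begin{lemma}\label{lower}
Let $n>4k$. Then $\lambda\ge-1/(n-2)$. If $k\ge3$ and $n\ge15$, then $\lambda_j\ge-1/n$ for all $j\ne2$.
\end{lemma}

\pf Since $\lambda_1>0$, by (\ref{l2}) and (\ref{k2}) we need only consider $k\ge3$ and $j\ge3$. Then $N\ge7$.

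{\bf Case 1:} $j>k$. Here $|\lambda_j|$ is at most the probability that $\xi_i\ne\zeta_i$ for all $i\le k+1$, which is
$$\frac{\sum_h\binom{k+1}h\binom{k-1}{h-1}\binom{N-k-1}{k-h}}{\binom{2k}k\binom Nk}
=\frac{k+1}k\cdot\frac{\sum_h\binom kh\binom k{h-1}\binom{N-k-1}{k-h}}{\binom{2k}k\binom Nk}
\le\frac{(k+1)\binom k{\lfloor k/2\rfloor}}{\binom{2k}kN}.$$
For $k\ge4$ this is at most $\frac3{7N}<\frac1n$. For $k=3$ it is $\frac3{5N}$, which is at most $\frac1{n-2}$, and is at most $\frac1n$ when $n\ge15$.

{\bf Case 2:} $j=3$. Put $y=x/N$, so that $n=(2-y)N$ and $2k=(1-y)N$. By (\ref{l3}),
$$-8n\lambda_3\le y(2-y)\Big(\frac{6k/(2k-1)-2ky^2}{1-y}+\frac{N(3N-2)}{(N-1)(N-2)}\Big)\le y(2-y)\Big(\frac{3.6-6y^2}{1-y}+4.5\Big).$$
The last fraction is always at most $4.5$, and it is at most $3.5$ for $y\ge5/8$. For $y\le5/8$ we have $y(2-y)\le55/64$. In either case $-8n\lambda_3\le8$.

{\bf Case 3:} $4\le j\le k$. The $\lambda_j$ are values of Hahn polynomials \cite{De}. Their recurrence \cite[Section 9.5]{KLS} reads $A_j\lambda_{j+1}=(A_j+C_j-k)\lambda_j-C_j\lambda_{j-1}$, where, with $s=2k-j$ and $m=n-2j$,
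$$A_j=\frac{s(m-s)(m+j+1)}{m(m+1)},\qquad C_j=\frac{j(s+1)(m-s+1)}{(m+1)(m+2)}.$$
Let $3\le j\le k-1$, and write this as $\lambda_{j+1}=\beta\lambda_j-\rho\lambda_{j-1}$. We claim that
\begin{equation}\label{coeff}
\beta\ge0,\qquad\beta+\rho\le\frac12,\qquad0\le\rho\le\frac{j(s+1)}{s(n-j+1)}.
\end{equation}
The first inequality holds because $A_j+C_j-k=\frac x4\big(1-\frac{x(n+2)}{m(m+2)}\big)$ and $m\ge N$. The last holds because $m\ge2s$. For the second, put $\theta=s/m$. As $s\ge j+2$, we have $A_j\le(1-\theta)(s+j\theta)\le s-2\theta$ and $4C_j\le j+\frac j{m+1}\le j+\theta$. So $A_j+4C_j\le2k$, which is what is required.

We now show that $\lambda_j\ge-1/n$ implies $\lambda_{j+1}\ge-1/n$, starting from Case 2. It suffices to find $U\ge\max(\lambda_{j-1},0)$ with $j(s+1)U/s\le1/2$. Indeed, then $(j-1)U\le1$, so (\ref{coeff}) gives
$$\lambda_{j+1}\ge-\frac1{2n}-\rho\Big(U-\frac1n\Big)\ge-\frac1{2n}-\frac{\rho U(n-j+1)}n\ge-\frac1n.$$
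For $j\ge5$, let $U$ be the largest probability of a specified value of $(\xi_1,\dots,\xi_{j-1})$. When $j=5$ this is $\frac{k(k-1)}{4(2k-1)(2k-3)}\le\frac5{66}$, and each increase of $j$ multiplies it by at most $2/3$. So $j(s+1)U/s\le\frac{25}{66}\cdot\frac87<\frac12$. For $j=4$ we can take $U=\frac{k-2}{4(2k-1)}$, by (\ref{l3}).

Finally let $j=3$, so that $k\ge4$. If $\lambda_3<0$ then (\ref{l3}) gives $w_2<\frac2N+\frac3{2k-1}$, and by (\ref{l2}) we can take $U=\frac1{18}+\frac1{14}$. If $\lambda_3\ge0$ we argue directly: $\lambda_4\ge-\rho\sigma/2\ge-\frac{27}{35(n-2)}\ge-\frac1n$. \qed

\begin{lemma}\label{deltasmall}
If $n>4k$ and $H$ is $\C$-free with $|H|\ge b(n)$, then $\delta(H)\le\min\{\frac1{12},\frac3{2n}\}$.
\end{lemma}

\pf As $\bar g\le u_*<0$, inequality (\ref{hoffman}) gives $\frac23\delta\le|\lambda|-|u_*|$. So it suffices to show that $|\lambda|-|u_*|\le\min\{\frac1{18},\frac1n\}$. For $n\le17$ this follows from the table below. Its last row is obtained from (K4) and the monotonicity of $u_*$, by evaluating $u_t$ at the largest $n$ in the column.
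$$\begin{array}{c|cccccc}
k&2&2&2&3&3&4\\
n&9&10&11\text{--}17&13\text{--}14&15\text{--}17&17\\ \hline
|\lambda|\le&2/15&1/10&1/14&1/11&1/13&1/15\\
t&2&2&5&2&3&2\\
|u_*|\ge&1/9&1/15&3/119&5/91&1/34&1/17
\end{array}$$

Now let $n\ge18$. If $\lambda\ge-1/n$ we are done, so by Lemma \ref{lower} and (\ref{k2}) there are two cases. Suppose first that $\lambda=\lambda_2<-1/n$. Then (\ref{l2}) gives $x^2<4/\sigma\le12$, so
$$|u_*|\ge-u_2\ge\frac{n-9}{n(n-1)}\ge\frac1{n-2}-\frac1n,$$
which is enough. Otherwise $k=2$ and $|\lambda|=|\lambda_3|=\frac1n+\frac{N-16}{nN(N-1)}\le\frac1n+\frac1{n^2}$. Choose $t$ so that $X=n-2t$ is within $1$ of $\sqrt{3n-4}$. Then $|X^2-3n+4|\le n$, and (K4) gives $u_t\le-4/n^2$. \qed

\subsection{A stability result for $\C$}

In this subsection we prove Theorem \ref{stab}. Given $g$ and a character $\chi$, call a set an {\em error} if $g$ and $\chi$ differ on it. Let $e$ be the indicator function of the errors and put $\eps=\E e$. We must find $\chi$ with $\eps\le\delta$. A triangle is violated exactly when an odd number of its sides are errors, so inclusion--exclusion gives
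\begin{equation}\label{ie}
\delta\ge3\eps-6\ip e{Te}.
\end{equation}
If all nontrivial eigenvalues of $T$ are at most $\nu$, it follows that
\begin{equation}\label{improve}
\delta\ge3\eps\big(1-2\nu-2(1-\nu)\eps\big).
\end{equation}
For $n\le6k$, Lemma \ref{upper} allows us to take $\nu=1/4$, so $\delta\ge\frac32\eps(1-3\eps)$. This bound is at least $\eps$ for $\eps\le\frac19$, and exceeds $\frac1{12}$ for $\frac19\le\eps\le\frac14$. Therefore
\begin{equation}\label{quarter}
\text{if $n\le6k$, $\delta\le\tfrac1{12}$ and $\eps\le\tfrac14$, then $\eps\le\delta$.}
\end{equation}

We will use the following form of expansion three times. Suppose that a symmetric random walk has all nontrivial eigenvalues at most $\nu$, and that a two-valued function takes one of its values with probability $\eta$. Then a random step changes its value with probability at least $2(1-\nu)\eta(1-\eta)$.

\begin{lemma}\label{base}
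Theorem \ref{stab} holds for $n=3k$.
\end{lemma}

\pf Put $f(P)=g(V-P)$ for $|P|=k$, so that a triangle is violated when $f(P_1)f(P_2)f(P_3)=-1$. For distinct vertices $a,b$, let $\delta_{ab}$ be the probability of violation given that $a\in P_1$ and $b\in P_2$. These numbers have average $\delta$. Each is at most $\frac{3k-1}{2k}\delta$, since $a$ and $b$ lie in different parts with probability $\frac{2k}{3k-1}$.

For a $(k-1)$-set $X$ avoiding $a$ and $b$, put $D_{ab}(X)=f(X+a)f(X+b)$. Let $s_{ab}$ be the more common value of $D_{ab}$, and $\eta_{ab}$ the probability of the other value. If $X$ and $Y$ are disjoint and $D_{ab}(X)\ne D_{ab}(Y)$, then one of the triangles with $(P_1,P_2)$ equal to $(X+a,Y+b)$ or $(Y+a,X+b)$ is violated. For random disjoint $X,Y$ this has probability at most $2\delta_{ab}$. The Kneser graph on the $(k-1)$-subsets of a $(3k-2)$-set has nontrivial normalised eigenvalues at most $\frac{k-2}{2(2k-1)}$. Hence
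$$\eta_{ab}(1-\eta_{ab})\le\frac{2(2k-1)}{3k}\delta_{ab}\le\frac{(2k-1)(3k-1)}{3k^2}\delta\le\frac3{20},$$
where we used $\delta\le\frac1{12}$ for $k\le4$ and $\delta\le\frac3{8k}$ for $k\ge5$. So $\eta_{ab}<1/5$, and the average of the $\eta_{ab}$ is at most $\frac{5(2k-1)}{6k}\delta$.

At least two thirds of the sets $X$ avoid any given third vertex $c$, and $3\cdot\frac32\cdot\frac15<1$. So there is a set $X$ avoiding $a,b,c$ on which $D_{ab}$, $D_{bc}$ and $D_{ac}$ all take their more common values. Their product is identically $1$, so $s_{ab}s_{bc}s_{ac}=1$. Hence there are signs $s_a$ with $s_{ab}=s_as_b$ for all $a,b$. Let $\chi(A)=\prod_{a\in A}s_a$.

Now $\eta_{ab}$ is the probability that exactly one of $V-(X+a)$ and $V-(X+b)$ is an error. The walk that exchanges a single point has spectral gap $\frac3{2k}$, so
\begin{equation}\label{baseeq}
\eps(1-\eps)\le\frac5{18}(2k-1)\delta\le\frac5{24}-\frac5{18}\delta.
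\end{equation}
Thus $\eps<0.3$ or $\eps>0.7$. The latter is impossible, as then all three sides would be errors with probability more than $0.1>\delta$. Substituting $\delta\ge\frac32\eps(1-3\eps)$ in (\ref{baseeq}) gives $34\eps-54\eps^2\le5$, which is false for $\frac14\le\eps\le0.3$. So $\eps<1/4$, and (\ref{quarter}) applies. \qed

Now let $n>3k$. For a vertex $a$, let $\delta^+_a$ be the probability of violation given that $a\in P_1\cup P_2\cup P_3$, and $\delta^-_a$ the probability given that it is not. Similarly, let $\eps^+_a$ and $\eps^-_a$ be the proportions of errors among the sets containing and avoiding $a$. With $q=3p/2$ we have
$$\delta=q\delta^+_a+(1-q)\delta^-_a,\qquad\eps=p\eps^+_a+(1-p)\eps^-_a.$$
The averages of $\delta^+_a$ and $\eps^+_a$ over $a$ are $\delta$ and $\eps$. Moving $a$ to the other part of the partition replaces $\eps^+_a$ by $1-\eps^+_a$, and does not change $\eps^-_a$.

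Condition on $a\in P_1$. If exactly one of $A$ and $B$ is an error, then either the triangle is violated or $C$ is an error. So Lemma \ref{upper}(ii) gives
\begin{equation}\label{link}
\eps^+_a(1-\eps^+_a)\le\Big(1-\frac1{2k}\Big)\phi\,(\delta^+_a+\eps^-_a).
\end{equation}
Since $z(1-z)$ is increasing on $[0,\frac12]$, we deduce that
\begin{equation}\label{link2}
\text{if $\eps^+_a\le\tfrac12$ and $\phi(\delta^+_a+\eps^-_a)\le z\le\tfrac1{2k}$, then $\eps^+_a\le z$.}
\end{equation}

\noindent{\bf Proof of Theorem \ref{stab}.}\ We use induction on $n$, starting from Lemma \ref{base}. Choose $a$ to maximise $\delta^+_a$, and write $\delta^\pm=\delta^\pm_a$. Then $\delta^-\le\delta\le\delta^+$. By induction there is a character on $V-a$ with $\eps^-_a\le\delta^-$, and we extend it to $V$ so that $\eps^+_a\le1/2$.

If $n\le6k$ then $q\ge1/2$, so $\delta^++\delta^-\le2\delta\le1/6$. By (\ref{link}) we have $\eps^+_a<1/4$. Hence $\eps<1/4$, and (\ref{quarter}) completes the proof.

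So let $n>6k$. Then $p<1/3$ and $\delta^++\delta^-\le\delta/q\le\frac1{2k}$. We also record that
$$1-p\le\phi=1-\frac{2k-1}{n-1}\le1-\frac{3p}4,\qquad 2k\delta\le\frac{3p}2.$$
By (\ref{link2}) our character has $\eps^+_a\le\phi(\delta^++\delta^-)$. Now replace it by a character that minimises $\eps$, and suppose for a contradiction that $\eps>\delta$. Then
\begin{equation}\label{greedy}
\delta<\eps\le(1-p)\delta^-+p\phi(\delta^++\delta^-)\le\delta^-+p\delta^+\le(1+p)\delta.
\end{equation}
As $\delta=\delta^-+q(\delta^+-\delta^-)$, the first two inequalities give $(3-2\phi)\delta^+<(1+2\phi)\delta^-$. Hence $(2+3p)\delta^+<(6-3p)\delta^-$, and so
\begin{equation}\label{noheavy}
\delta^+<3\delta^-,\qquad\delta^+<\frac{6-3p}{2+9p-9p^2}\,\delta\le\frac{3\delta}{1+4p}.
\end{equation}
Thus no vertex lies in many more violated triangles than the average. We use this to show that the errors have little weight on the first eigenspace, where (\ref{ie}) is weakest.

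\begin{claim}\label{level1}
Let $\omega\eps$ be the squared norm of the projection of $e$ onto the eigenspace with $j=1$. Then $\omega\le3/7$, and $\omega<1/3$ if $p\le1/10$.
\end{claim}

\pf Choose $b$ to maximise $\eps^+_b$, and write $\eps^+_b=\eps+\Delta$, where $\Delta\ge0$. Then $\eps^-_b=\eps-p\Delta/(1-p)$, and $\eps^+_b\le1/2$ by the minimality of $\eps$. We have $\phi(1+p)\le1+\frac1{n-1}$ and $\phi\le1-\frac3{n-1}$. So by (\ref{greedy}) and (\ref{noheavy}),
$$\phi(\delta^+_b+\eps^-_b)\le\phi\big((1+p)\delta^++\delta^-\big)\le\delta^++\delta^-\le\frac1{2k}.$$
Now (\ref{link2}) gives $\eps^+_b\le\phi(\delta^++\eps^-_b)$, from which $(1+p)\Delta\le\phi\delta^+-(1-\phi)\eps$.

The eigenspace is spanned by the functions $1_{c\in A}-p$ for $c\in V$. Their inner products with $e$ are $p(\eps^+_c-\eps)$, and their Gram matrix is $p(1-p)\frac n{n-1}(I-\frac1nJ)$, where $J$ is the all-ones matrix. Therefore
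$$\omega\eps=\frac{2k}\phi\cdot\frac1n\sum_c\eps^+_c(\eps^+_c-\eps)\le\frac{2k}\phi\,\eps\Delta.$$
Using $1/\phi-1\ge3p/4$, $\eps>\delta$ and (\ref{noheavy}), we get
$$\omega\le\frac{2k}{1+p}\Big(\delta^+-\frac{3p}4\delta\Big)\le\frac{3p}{2(1+p)}\Big(\frac3{1+4p}-\frac{3p}4\Big).$$
This is at most $\frac{9p}{2(1+4p)}$, which is less than $1/3$ for $p\le1/10$. It is at most $3/7$ provided that $84p^3+53p^2-44p+8\ge0$. That follows from $p^3\ge p^2/2-p/16$, since $95p^2-49.25p+8$ has no real roots. \qed

By Lemma \ref{upper}(i) we have $\ip e{Te}\le\eps^2+\lambda_1\omega\eps+\frac\sigma2(\eps-\eps^2-\omega\eps)$. So (\ref{ie}) gives $\delta\ge3\eps F(\eps)$, where
$$F(z)=1-\sigma-(2-\sigma)z-(2\lambda_1-\sigma)\omega.$$
We show that $F(\delta)>1/3$. Put $s=\frac12-\sigma=\frac1{2(2k-1)}\in(0,\frac16]$. Then $2\lambda_1-\sigma=\frac{1-3p}{2(1-p)}+s$ and $(2-\sigma)\delta\le(\frac32+s)\frac{3p}{4k}\le\frac92ps$. Hence
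$$F(\delta)-\frac13\ge\frac16-\frac{(1-3p)\omega}{2(1-p)}+s\Big(1-\omega-\frac92p\Big).$$
The right side is linear in $s$, so it suffices to check that it is positive at $s=0$ and at $s=1/6$. At $s=0$ this follows from Claim \ref{level1}, because $\frac{1-3p}{1-p}<\frac79$ for $p>\frac1{10}$. At $s=1/6$, six times the right side is at least
$$2-\frac37\cdot\frac{4-10p}{1-p}-\frac92p=\frac{18}{7(1-p)}+\frac92(1-p)-\frac{95}{14}\ge\frac{18}{\sqrt7}-\frac{95}{14}>0.$$

By (\ref{greedy}) we have $0<\delta<\eps\le\frac43\delta$. The concave function $3zF(z)$ exceeds $\delta$ at $z=\delta$. At $z=\frac43\delta$ it is at least $4\delta(\frac13-\frac59\delta)$, which also exceeds $\delta$. So $3\eps F(\eps)>\delta$, a contradiction. \qed

\subsection{The Tur\'an number of $\C$}

\noindent{\bf Proof of Theorem \ref{main}.}\ By Section 2 we may assume that $n>4k$. Let $H_0$ be a $\C$-free hypergraph with $ex(n,\C)$ edges. It suffices to show that $H_0$ is odd-bipartite or augmented. Let $\chi$ be a character closest to $H_0$, with parts $V_1,V_2$, where $t=|V_1|\le n/2$. By Lemma \ref{deltasmall} and Theorem \ref{stab}, its distance from $H_0$ is at most $\delta_0=\min\{\frac1{12},\frac3{2n}\}$.

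We say that we are in the {\em exceptional case} if $k$ is even, $t=2k$ and $V_1\in H_0$. In this case let $H=H_0-\{V_1\}$, and otherwise let $H=H_0$. From now on $g$, $\delta$ and $\eps$ refer to $H$ and $\chi$, and our aim is to show that $\eps=0$. Removing an error leaves $\chi$ a closest character, so
$$\eps\le\delta_0\qquad\text{and}\qquad\eps\le\delta.$$
Indeed, the second inequality follows from the first if $\delta>\delta_0$, and from Theorem \ref{stab} otherwise. Also $|H|\ge b(n,t)$, where in the exceptional case we compare $H_0$ with the augmented hypergraph.

Call a $2k$-set {\em good} if it meets $V_1$ in an odd number of points, and {\em bad} otherwise. Let $\cal Y$ be the family of bad edges of $H$, and $\cal M$ the family of good non-edges. Write $\beta=|{\cal Y}|/|L|$, $\mu=|{\cal M}|/|L|$ and $D=\beta-\mu$. Then $\eps=\beta+\mu$ and $D|L|=|H|-b(n,t)$, so $0\le D\le\eps$. For every $A\in L$ we have
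\begin{equation}\label{Tchi}
T\chi(A)=\alpha_{|A\cap V_1|}\,w_{|V_1-A|},
\end{equation}
which vanishes when $A$ is good. Apply (\ref{identity}) to both $g$ and $\chi$ and subtract. As $g-\chi=2(1_{\cal M}-1_{\cal Y})$, we get
$$-2D=\tfrac23\delta+2\ip{g-\chi}{T\chi}+\ip{g-\chi}{T(g-\chi)}\ge\tfrac23\delta-4\ip{1_{\cal Y}}{T\chi}-4|\lambda|\eps,$$
that is,
\begin{equation}\label{key}
D\le2\ip{1_{\cal Y}}{T\chi}-\big(\tfrac13\delta-2|\lambda|\eps\big).
\end{equation}
The next two claims estimate the terms on the right. Define
$$(\tau_0,\gamma)=\begin{cases}(1/9,\ 1/14)&\text{if }k=2,\\(1/5,\ 0)&\text{if }k=3,\\(1/5,\ 1/28)&\text{if }k\ge4.\end{cases}$$
Let $\tau=\max(\tau_0,w_t)$ if $t\le N/2$, and $\tau=\tau_0$ otherwise.

\begin{claim}\label{gain}
There is $c>\tau_0+\gamma$ such that $\frac13\delta-2|\lambda|\eps\ge c\eps$.
\end{claim}

\pf If $\delta\ge\theta\eps$ then we can take $c=\theta/3-2|\lambda|$. The value $\theta=1$ is always available. Since $\eps\le1/12$, inequality (\ref{improve}) also allows $\theta=(5-11\nu)/2$ whenever $\nu$ bounds the nontrivial eigenvalues. Lemmas \ref{upper} and \ref{lower} and formula (\ref{k2}) now give the following values.
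$$\begin{array}{c|ccccccc}
k&2&2&3&3&3&\ge4&\ge4\\
n&9,10&\ge11&13&14\text{--}18&\ge19&\le6k&>6k\\ \hline
\nu&1/6&-&1/5&1/4&-&1/4&-\\
\theta&19/12&1&7/5&9/8&1&9/8&1\\
|\lambda|\le&2/15&1/14&1/11&1/12&1/17&1/15&1/23\\
c>&0.26&0.19&0.28&0.208&0.21&0.24&0.24
\end{array}$$
In each column $c>\tau_0+\gamma$. \qed

\begin{claim}\label{loss}
$\ip{1_{\cal Y}}{T\chi}\le\tau\beta+\gamma\mu$.
\end{claim}

\pf We use (\ref{Tchi}). Suppose that a bad set $A$ meets both parts. If $k\ge3$ then $T\chi(A)\le\frac1{2k-1}\le\tau_0$. If $k=2$ then $T\chi(A)=-w_{t-2}/3\le\frac1{3(N-1)}<\tau_0$. If $A\subset V_2$ and $t\le N/2$, then $T\chi(A)=w_t\le\tau$.

Every other bad set lies in a part $V_i$ for which $s=|V_i|-2k$ is less than $N/2$, and it has $T\chi(A)=(-1)^kw_s$. Let ${\cal Y}_i$ be the family of edges inside such a part. We need only consider the case when ${\cal Y}_i$ is non-empty and $(-1)^kw_s>\tau_0$. Then $k$ is even by Lemma \ref{kraw3}, and $s\ge1$ by the definition of $H$.

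Let ${\cal M}_i$ be the family of members of $\cal M$ with exactly $k+1$ points in $V_i$, and note that ${\cal M}_1$ and ${\cal M}_2$ are disjoint. Choose a random triangle subject to $P_1,P_2\subset V_i$ and $|P_3\cap V_i|=1$. Its sides $B$ and $C$ are good, so if $A$ is an edge then one of them lies in ${\cal M}_i$. It follows that
$$|{\cal Y}_i|\le\frac{2\binom{2k+s}{2k}}{\binom{2k+s}{k+1}\binom{N-s}{k-1}}\,|{\cal M}_i|=\frac{2\binom{s+k-1}{k-1}}{\binom{2k}{k+1}\binom{N-s}{k-1}}\,|{\cal M}_i|.$$
To finish, we check that $w_s|{\cal Y}_i|\le\gamma|{\cal M}_i|$. For $k\ge4$ this holds because $N\ge2s+k$ by Lemma \ref{kraw3}, and $\binom{2k}{k+1}\ge56$. For $k=2$ we need $\frac{s+1}{N-s}w_s\le\frac17$. When $s=1$ this is equivalent to $(N-7)(N-8)\ge0$. When $s\ge2$, put $z=1-2s/N$. The left side is then at most $\frac32z^2\frac{1-z}{1+z}$, whose maximum on $[0,1]$ is $\frac34(5\sqrt5-11)<\frac17$. \qed

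Substitute both claims in (\ref{key}). Since $2\beta=\eps+D$ and $2\mu=\eps-D$, we obtain
\begin{equation}\label{final}
(1-\tau+\gamma)D\le(\tau+\gamma-c)\eps.
\end{equation}
If $\tau=\tau_0$ then the left side is non-negative and $\tau+\gamma-c<0$. So $\eps=0$, as required.

It remains to exclude the possibility that $t\le N/2$ and $\tau=w_t>\tau_0$. In this case Lemmas \ref{kraw3} and \ref{kraw2} give $v_t\ge\tau^2$ for $k\ge3$, and $v_t\ge\tau^{3/2}$ for $k=2$. Since $|H_0|\ge b(n,t+1)$, equation (\ref{move}) gives $D\ge pv_t$, unless we are in the exceptional case, where we lose one edge.

In the exceptional case we have $\binom{n-1}{2k-1}v_t\ge16$. For $k\ge4$ this is because $\binom{16}7/25>16$. For $k=2$, the inequality $w_4>1/9$ forces $n\ge17$, and $\binom{16}3/27>16$. So $D\ge\frac{15}{16}pv_t$ in this case. In all cases $D>0$, and so $\eps>0$. As $\eps\le\frac3{2n}=\frac{3p}{4k}$, we conclude that
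$$D/\eps\ge4\tau^2\quad\text{if }k\ge3,\qquad D/\eps\ge\tfrac52\tau^{3/2}\quad\text{if }k=2.$$
On the other hand $D/\eps\le1$, and $(1-\tau+\gamma)D/\eps<\tau-\tau_0$ by (\ref{final}).

If $k\ge3$, we get $\tau\le1/2$ and $4\tau^2(1-\tau)<\tau-1/5$. The latter says that $\tau(1-2\tau)^2>1/5$, but this function is at most $2/27$ on $[0,\frac12]$. If $k=2$, we get $\tau<4/7$, so $1-\tau+\gamma>1/2$ and $\frac52\tau^{3/2}<2\tau-\frac29$. But the minimum of $\frac52\tau^{3/2}-2\tau$ is $-\frac{128}{675}>-\frac29$. These contradictions complete the proof. \qed

\section{Counterexamples to Frankl's conjecture}

By Theorem \ref{main}, the conjecture fails exactly when $k$ is even and $u_{2k}=u_*$. For $k=2$, formula (K4) shows that $t$ is optimal when $(n-2t)^2$ is as close as possible to $3n-4$. So the conjecture fails for $n=13,14,15$ and for no other $n$, the Tur\'an numbers being $373$, $521$ and $705$.

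For general $k$ we have to locate the minimum of a Krawtchouk polynomial over the integers. We do this with a discrete version of Sonin's method for comparing successive extrema (see \cite[Section 7.31]{Sz}).

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}\ (i) For odd $k$ this is Theorem \ref{main}. Let $n\ge14k$. By (K3), the smallest zero of $K^n_{2k}$ is at least $n/2-\sqrt{(2k-1)(n-2k+2)}$. This exceeds $2k+1$, because $(n/2-2k-1)^2-(2k-1)(n-2k+2)$ is increasing in $n$ and equals $k^2-2k+3$ at $n=14k$. Hence $u_{2k}>u_{2k+1}>0>u_*$. So $b(n,2k)+1<b(n)$, and the augmented hypergraph is not extremal.

(ii) We may assume that $k\ge4$. Put $m=2k-1$, and let $\rho(M)$ be the smallest zero of $K^M_m$. Then $\rho(2m)=1$, and $\rho(M)\to\infty$ by (K3). At $\rho=\rho(M)$ the generating function and the interlacing of zeros give $K^{M+1}_m(\rho+1)=-K^M_{m-1}(\rho)<0$. So $\rho(M+1)<\rho(M)+1$, and there is an $M>2m$ with $m<\rho(M)<m+1$. Let $n=M+1$.

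Applying (K3) and considering the last $3\times3$ principal submatrix, we find $(M-2m)^2>(2m-3)(M-m+2)$. As $m\ge7$, this fails at $M=2m$ and at $M=4m+2$, and so by convexity it fails in between. Hence $n\ge8k\ge32$ and $p\le1/4$.

Put $d_t=u_{t+1}-u_t$. By (\ref{move}) and (K2) we have $d_t<0$ for $t<2k$, and $d_{2k}>0$. By (K1),
\begin{equation}\label{diffeq}
(n-t)d_t-td_{t-1}=-4ku_t.
\end{equation}
In particular $u_{2k}<0$, and we rescale the sequence so that $u_{2k}=-1$. It is enough to show that $|u_t|<1$ for $2k+2\le t\le n/2$, as then $u_{2k}$ is the minimum. Define $G_t=u_tu_{t+1}+d_t^2/(4p)$. Completing the square gives $G_t\ge(1-p)u_t^2$, and (\ref{diffeq}) gives
$$G_t-G_{t-1}=-\frac{1-2t/n}{4p}(d_t+d_{t-1})^2.$$
So $G_t$ is non-increasing for $t\le n/2$, and it suffices to prove that $G_{2k+2}<1-p$.

Write $d,d',d''$ for $d_{2k},d_{2k+1},d_{2k+2}$. By (\ref{diffeq}) we have $0<d\le\frac{2p}{1-p}\le\frac23$, so $G_{2k}=1-d+d^2/(4p)\le1$. Next, $(n-2k-1)d'=4k-(2k-1)d$, which gives $\frac{p(2-d)}{1-p}\le d'\le\frac{4k}{6k-1}$. Hence $(n-2k-2)d''=4k(1-d)-(2k-2)d'\ge0$. With $r=\frac{1-2p}{(1-p)^2}\ge\frac89$, it follows that $d+d'\ge\frac{2p}{1-p}$ and $d'+d''\ge2pr$. Finally, $1-2p-\frac2n\ge\frac78(1-2p)$ and $1-2p-\frac4n\ge\frac38$. Therefore
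$$G_{2k+2}\le1-p\Big(\frac78r+\frac38r^2\Big)\le1-\frac{29}{27}p<1-p.$$
Thus $b(n,2k)=b(n)$ and $ex(n,\C)=b(n)+1$. By part (i), $n<14k$. \qed

\section{Concluding remarks}

The constant $14$ in Corollary \ref{cor} is close to best possible. When $m/M\le1/2$ is bounded away from zero, the smallest zero of $K^M_m$ is $M/2-\sqrt{m(M-m)}+o(M)$ (see \cite{Le}). So the counterexamples found in Section 4 have $n=(8+4\sqrt2+o(1))k$, which is about $13.66k$. They exist only because the optimal partition is unbalanced enough for its smaller part to be the size of a single edge.

Keevash and Sudakov \cite{KS} also studied the expansion ${\cal C}^{(2k)}_r$ of a larger complete graph. When $r-1$ is a power of $2$, a construction of Sidorenko described in \cite{KS} determines its Tur\'an density, and it is natural to ask for the Tur\'an number for all $n$. The proof above does not apply directly, as it depends on identity (\ref{identity}), which turns the absence of triangles into a quadratic form plus a non-negative term. It would be interesting to find a substitute for larger $r$. It would also be interesting to know whether Theorem \ref{stab} remains true, with a constant close to $1$, when $\delta(H)$ is only assumed to be below an absolute constant.

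\end{document}
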